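\documentclass{amsproc}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Parseval wavelets from a single contraction]
{Parseval wavelets from redundant filter systems by means of a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baggett, Jorgensen, Merrill and Packer
that a system of generalized filters produces a Parseval wavelet and a
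generalized multiresolution analysis in $L^2(\R^d)$. The refinement equation
alone shows that multiplication by the scaling vector is a contraction. The
frame identity and the multiresolution properties are then read off together
from this contraction and its polar decomposition. Only elementary Fourier
analysis and Hilbert space theory are used.
\end{abstract}
\maketitle

\section{Introduction}

A wavelet system in $L^2(\R^d)$ is obtained from finitely many functions by
translating along $\Z^d$ and dilating by the powers of an expansive integer
matrix $A$. Many such systems are built from filters. Once the filters are
chosen, the formulas for the scaling functions and the wavelets are dictated,
and four things remain to be checked:
\begin{enumerate}
\item\label{T1} The infinite product defining the scaling functions converges,
and its limit is square-integrable.
\item\label{T2} The wavelets generate an orthonormal basis, or at least a
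Parseval frame.
\item\label{T3} The resolution spaces $V_j$ have dense union.
\item\label{T4} The resolution spaces have trivial intersection.
\end{enumerate}

The model is the construction of Mallat \cite{Ma} and Meyer \cite{Me} for
dilation by $2$ on the line. One takes periodic functions $h$ and $g$, with
$h(0)=\sqrt2$, such that
$$\frac1{\sqrt2}\begin{pmatrix} h(x)&h(x+\frac12)\\ g(x)&g(x+\frac12)\end{pmatrix}$$
is unitary, and one sets
$$\widehat\phi(x)=\prod_{q=1}^\infty\frac1{\sqrt2}\,h(2^{-q}x),\qquad
\widehat\psi(x)=\frac1{\sqrt2}\,g(x/2)\,\widehat\phi(x/2).$$
Under smoothness and non-vanishing assumptions on $h$, the function $\psi$ is an
orthonormal wavelet. Without the non-vanishing assumption orthonormality can be
lost \cite{Co}, but the Parseval identity survives. This was proved by Lawton
\cite{L} for trigonometric polynomials, and by Bratteli and Jorgensen
\cite{BJ} for Lipschitz filters.

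In a generalized multiresolution analysis (GMRA) \cite{BMM}, the space $V_0$
may need several generators, and the filters become matrices $H$ and $G$
governed by a multiplicity function \cite{BCM}. Baggett, Jorgensen, Merrill and
Packer \cite[Theorem 3.4]{BJMP} established (\ref{T1})--(\ref{T4}) in this
setting, with no regularity assumption beyond a Lipschitz condition on $H$ near
the origin. The longest step of their proof shows, by ergodic theory, that an
isometry $S_H$ attached to $H$ is pure. Later treatments of purity use reverse
martingales \cite{BLMPR,BFMP}.

The shortest earlier route that we know avoids purity and goes through the
unitary extension principle of Ron and Shen \cite{RS}. This principle has a
direct telescoping proof \cite{BT,DHRS}, and it was developed for matrix filters
and GMRAs by Bownik and Rzeszotnik \cite{BR}. On that route the four items are
still separate tasks. Square-integrability is usually obtained by induction on
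the partial products and Fatou's lemma, although Han \cite{Han} obtains it from
a theory of frames in the space of distributions. The frame identity takes a
computation with bracket products and an estimate at each end of the telescoping
sum. The intersection property is a further theorem, from the structure theory
of shift-invariant spaces \cite{BDR,Bow}.

Our purpose is to prove the theorem of \cite{BJMP}, in full generality, with
fewer steps. Let $\Phi$ be the first column of the infinite product, and let $R$
send a periodic row vector $a$ to the inverse Fourier transform of $a\Phi$. The
proof rests on two observations. First, the refinement equation says that
$R=\delta RS_H$, where $\delta$ is the dilation operator. As $S_H$ is an
isometry, a single change of variables shows that $R$ is a contraction. This
gives square-integrability and the Bessel bound at once, and taking adjoints
gives the telescoping identity. Second, if $P_j$ is the projection onto $V_j$,
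then
$$\|R^*\delta^{-j}f\|\le\|P_jf\|\le\|f\|.$$
The left-hand term tends to $\|f\|$ as $j\to+\infty$. The middle term, which we
estimate through the polar decomposition of $R$, tends to $0$ as $j\to-\infty$.
These two limits give (\ref{T2}), (\ref{T3}) and (\ref{T4}) together. No
integral estimate on partial products, no Wold decomposition, and no structure
theory of shift-invariant spaces is needed.

What we contribute is this arrangement; the devices in it have earlier sources.
The dimension count in Section 2 is that of \cite[Theorem 2.5]{BJMP}.
Intertwining a filter isometry with the dilation goes back to Bratteli and
Jorgensen \cite{BJ97}, and for isometric $R$ it underlies the direct limit proofs
in \cite{LR,BLPRR}. The telescoping sum and its limit at $+\infty$ are those of
the extension principle. The Cauchy--Schwarz estimate at $-\infty$ is that of
Daubechies \cite[Proposition 5.3.1]{D} and Han \cite[Lemma 3]{Han}, and polar
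decomposition is the standard way of producing a Parseval frame.

In Section 2 we define generalized filters and restate the filter equations as
the unitarity of one operator. In Section 3 we construct $R$ and prove the
theorem. We also deduce that the wavelet is associated with the GMRA, a point
left open in \cite{BJMP}.

\section{Generalized filters and their isometries}

Fix a $d\times d$ integer matrix $A$ whose eigenvalues all have modulus greater
than $1$, and put $B=A^t$, $N=|\det A|$ and $Q=[-\frac12,\frac12)^d$. By the
spectral radius formula, $\|A^{-n}\|=\|B^{-n}\|$ decays geometrically. In
particular, a bounded set lies in $A^nQ$ and in $B^nQ$ for all large $n$.

For $z\in\Z^d$ let $e_z(x)=e^{2\pi i\langle x\mid z\rangle}$. The unitary
operators of translation and dilation on $L^2(\R^d)$ are $\tau_zf(t)=f(t+z)$ and
$\delta f(t)=\sqrt Nf(At)$. We normalize the Fourier transform so that it is
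unitary and
$$\widehat{\tau_zf}=e_z\widehat f,\qquad
\widehat{\delta f}(x)=N^{-1/2}\widehat f(B^{-1}x).$$

\begin{definition}
Closed subspaces $\{V_j\}_{j\in\Z}$ of $L^2(\R^d)$ form a \textit{generalized
multiresolution analysis} if $V_j\subseteq V_{j+1}=\delta(V_j)$ for all $j$,
their union is dense, their intersection is $\{0\}$, and $V_0$ is invariant under
every $\tau_z$. Finitely many functions $\psi_k\in L^2(\R^d)$ form a
\textit{Parseval frame wavelet} if
$$\sum_{j\in\Z}\sum_k\sum_{z\in\Z^d}
|\langle f\mid\delta^j\tau_z\psi_k\rangle|^2=\|f\|^2
\qquad\text{for all }f\in L^2(\R^d).$$
\end{definition}

Functions and sets on $\T^d=\R^d/\Z^d$ are identified with periodic ones on
$\R^d$, and relations between measurable functions are meant almost everywhere.
Let $\alpha$ be the endomorphism of $\T^d$ induced by $B$, and let
$\omega_0,\dots,\omega_{N-1}$ be the preimages of $\omega$ under $\alpha$,
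labeled measurably. For measurable $F\ge0$ we have
\begin{equation}\label{fold}
\int_{\T^d}F(\omega)\,d\omega
=\int_{\T^d}\frac1N\sum_{l=0}^{N-1}F(\omega_l)\,d\omega .
\end{equation}

Let $m$ and $\widetilde m$ be bounded measurable functions from $\T^d$ to
$\{0,1,2,\dots\}$, with maxima $c$ and $\widetilde c$, that satisfy the
\textit{consistency equation}
\begin{equation}\label{consistency}
m(\omega)+\widetilde m(\omega)=\sum_{l=0}^{N-1}m(\omega_l).
\end{equation}
Put $S_i=\{m\ge i\}$ and $\widetilde S_k=\{\widetilde m\ge k\}$. In \cite{BJMP},
$m$ and $\widetilde m$ are the multiplicity functions of some GMRA, but
(\ref{consistency}) is all that we use.

\begin{definition}\label{filterdef}
A \textit{generalized filter system} consists of a $c\times c$ matrix
$H=[h_{i,j}]$ and a $\widetilde c\times c$ matrix $G=[g_{k,j}]$ of measurable
functions on $\T^d$, such that $h_{i,j}$ and $g_{k,j}$ vanish off $S_j$ and
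\begin{align}
\sum_{j,l}h_{i,j}(\omega_l)\overline{h_{i',j}(\omega_l)}
&=N\delta_{i,i'}\chi_{S_i}(\omega),\label{hh}\\
\sum_{j,l}g_{k,j}(\omega_l)\overline{g_{k',j}(\omega_l)}
&=N\delta_{k,k'}\chi_{\widetilde S_k}(\omega),\label{gg}\\
\sum_{j,l}h_{i,j}(\omega_l)\overline{g_{k,j}(\omega_l)}&=0.\label{hg}
\end{align}
We call $H$ \textit{low-pass} if $H(0)=\sqrt N\,E$, where $E$ has a $1$ in
position $(1,1)$ and zeros elsewhere.
\end{definition}

The diagonal cases of (\ref{hh}) and (\ref{gg}) show that $H$ and $G$ are
bounded, and that
\begin{equation}\label{rows}
h_{i,j}(x)=0\ \text{ if }\alpha(x)\notin S_i,\qquad
g_{k,j}(x)=0\ \text{ if }\alpha(x)\notin\widetilde S_k.
\end{equation}

Let $\cH=\bigoplus_{i=1}^cL^2(S_i)$ and
$\widetilde\cH=\bigoplus_{k=1}^{\widetilde c}L^2(\widetilde S_k)$. We write their
elements as row vectors of periodic functions, each component being zero off its
set. Let $\epsilon_{i,z}\in\cH$ have $e_z\chi_{S_i}$ as its $i$th component and
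zeros elsewhere, and define $\widetilde\epsilon_{k,z}\in\widetilde\cH$ in the same
way. Parseval's identity for Fourier series, applied to the components of
$T^*f$, gives
\begin{equation}\label{coeff}
\|T^*f\|^2=\sum_{i=1}^c\sum_{z\in\Z^d}|\langle f\mid T\epsilon_{i,z}\rangle|^2
\end{equation}
for every bounded operator $T:\cH\to L^2(\R^d)$, and likewise for
$\widetilde\cH$. Finally, define $S_H:\cH\to\cH$ and $S_G:\widetilde\cH\to\cH$ by
$$(S_Ha)(x)=a(Bx)H(x),\qquad (S_Gb)(x)=b(Bx)G(x).$$

\begin{proposition}\label{unitary}
The map $(a,b)\mapsto S_Ha+S_Gb$ is unitary from $\cH\oplus\widetilde\cH$ onto
$\cH$. In particular, $S_H$ and $S_G$ are isometries, and
\begin{equation}\label{cuntz}
S_HS_H^*+S_GS_G^*=I.
\end{equation}
Moreover, the matrix $H(x)$ has operator norm at most $\sqrt N$.
\end{proposition}

\begin{proof}
Let $L(\omega)$ be the matrix with columns indexed by the pairs $(j,l)$ such that
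$j\le m(\omega_l)$, and with rows
$$N^{-1/2}\big(h_{i,j}(\omega_l)\big)_{(j,l)},\quad i\le m(\omega),\qquad
N^{-1/2}\big(g_{k,j}(\omega_l)\big)_{(j,l)},\quad k\le\widetilde m(\omega).$$
The rows are orthonormal by (\ref{hh})--(\ref{hg}), and the matrix is square by
(\ref{consistency}). Hence $L(\omega)$ is unitary. Apart from zero rows and
columns, $N^{-1/2}H(\omega_l)$ is a submatrix of $L(\omega)$, which gives the norm
bound.

For $F\in\cH$ put $(JF)(\omega)=N^{-1/2}\big(F_j(\omega_l)\big)_{(j,l)}$. By
(\ref{fold}), $J$ is unitary from $\cH$ onto the space of square-integrable
functions whose value at $\omega$ is a row indexed by these pairs. If we omit the
components of $a(\omega)$ beyond $m(\omega)$ and those of $b(\omega)$ beyond
$\widetilde m(\omega)$, which are zero, then
$$J(S_Ha+S_Gb)(\omega)=\big(a(\omega),b(\omega)\big)L(\omega).$$
Since $J$ and the matrices $L(\omega)$ are unitary, so is our map.
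\end{proof}

\section{Construction of the frame wavelet and its multiresolution}

From now on $(H,G)$ is a generalized filter system in which $H$ is low-pass and
Lipschitz in a neighborhood of $0$. We write $|\cdot|$ for the Euclidean norm.
We begin with the infinite product.

\begin{proposition}\label{product}
The products
$$\Pi_n(x)=N^{-n/2}H(B^{-1}x)H(B^{-2}x)\cdots H(B^{-n}x)$$
converge almost everywhere to a matrix whose only nonzero column is the first.
This column $\Phi$ satisfies
\begin{equation}\label{Phi}
\sqrt N\,\Phi(Bx)=H(x)\Phi(x),\qquad |\Phi(x)|\le1,\qquad
\lim_{n\to\infty}|\Phi(B^{-n}x)|=1.
\end{equation}
\end{proposition}

\begin{proof}
Since $H$ is low-pass, Lipschitz near $0$ and bounded, there is a $\beta$ with
$\|N^{-1/2}H(x)-E\|\le\beta|x|$ on $\R^d$. Put $\Pi_0=I$. By Proposition
\ref{unitary} we have $\|\Pi_n(x)\|\le1$, and so
$$\|\Pi_n(x)-\Pi_{n-1}(x)E\|\le\beta\|B^{-n}\|\,|x|.$$
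The right-hand side is summable in $n$, and multiplication by $E$ on the right
keeps the first column and erases the others. Thus the other columns of $\Pi_n$
tend to $0$, while the first converges to a vector $\Phi$ with $|\Phi|\le1$ and
$$|\Phi(x)-(1,0,\dots,0)^t|\le\beta|x|\sum_{n\ge1}\|B^{-n}\|.$$
This gives the limit in (\ref{Phi}). The refinement equation follows from
$\sqrt N\,\Pi_n(Bx)=H(x)\Pi_{n-1}(x)$.
\end{proof}

Define the column $\Psi$ by $\sqrt N\,\Psi(Bx)=G(x)\Phi(x)$. The next lemma
introduces the contraction on which everything else depends.

\begin{lemma}\label{contraction}
The formulas $\widehat{Ra}=a\Phi$ and $\widehat{\widetilde Rb}=b\Psi$ define
contractions $R:\cH\to L^2(\R^d)$ and $\widetilde R:\widetilde\cH\to L^2(\R^d)$,
and
\begin{equation}\label{intertwine}
R=\delta RS_H,\qquad \widetilde R=\delta RS_G.
\end{equation}
The components of $\Phi$ and $\Psi$ are the Fourier transforms of functions
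$\phi_i,\psi_k\in L^2(\R^d)$, and $R\epsilon_{i,z}=\tau_z\phi_i$,
$\widetilde R\widetilde\epsilon_{k,z}=\tau_z\psi_k$.
\end{lemma}

\begin{proof}
The refinement equation and the definition of $\Psi$ give
\begin{equation}\label{pointwise}
\big((S_Ha)\Phi\big)(x)=\sqrt N\,(a\Phi)(Bx),\qquad
\big((S_Gb)\Phi\big)(x)=\sqrt N\,(b\Psi)(Bx).
\end{equation}
Iterate the first identity and change variables. Since $|\Phi|\le1$ and $S_H$ is
an isometry,
$$\int_{B^nQ}|a\Phi|^2\,dx=\int_Q|(S_H^na)\Phi|^2\,dx\le\|S_H^na\|^2=\|a\|^2.$$
Every bounded set lies in some $B^nQ$, so $R$ is a contraction. Now
(\ref{pointwise}) is exactly (\ref{intertwine}), and it follows that
$\widetilde R$ is a contraction too. By (\ref{rows}), $\Phi_i$ vanishes off $S_i$
and $\Psi_k$ vanishes off $\widetilde S_k$. Hence $\epsilon_{i,z}\Phi=e_z\Phi_i$
and $\widetilde\epsilon_{k,z}\Psi=e_z\Psi_k$, which proves the remaining
assertions.
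\end{proof}

Let $V_0$ be the closed linear span of the functions $\tau_z\phi_i$. Since the
$\epsilon_{i,z}$ span a dense subspace of $\cH$, this is the closure of the range
of $R$. Let $V_j=\delta^j(V_0)$, and let $P_j=\delta^jP_0\delta^{-j}$ be the
orthogonal projection onto $V_j$.

As $j\to+\infty$, the function $\delta^{-j}f$ concentrates at the origin in
frequency, and as $j\to-\infty$ it concentrates at the origin in space. This
accounts for the two limits that we need.

\begin{lemma}\label{limits}
For every $f\in L^2(\R^d)$,
$$\lim_{j\to+\infty}\|R^*\delta^{-j}f\|=\|f\|\qquad\text{and}\qquad
\lim_{j\to-\infty}\|P_jf\|=0.$$
\end{lemma}

\begin{proof}
All the operators involved are contractions, so each limit need only be checked
on a dense set. Write $f_j=\delta^{-j}f$.

Suppose that $\widehat f$ has compact support. For large $j$, the function
$\widehat{f_j}(x)=N^{j/2}\widehat f(B^jx)$ is supported in $Q$, and the numbers
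$\langle f_j\mid\tau_z\phi_i\rangle$ are the Fourier coefficients of
$\widehat{f_j}\,\overline{\Phi_i}\in L^2(Q)$. By (\ref{coeff}), (\ref{Phi}) and
dominated convergence,
$$\|R^*f_j\|^2=\int_Q|\widehat{f_j}|^2|\Phi|^2\,dx
=\int_{\R^d}|\widehat f(x)|^2|\Phi(B^{-j}x)|^2\,dx\longrightarrow\|f\|^2.$$

For the second limit, let $R=U|R|$ be the polar decomposition, so that
$UU^*=P_0$. Multiplication by $e_z$ is a unitary operator $\mu_z$ on $\cH$, and
$R=\tau_z^{-1}R\mu_z$. By uniqueness of the polar decomposition,
$U=\tau_z^{-1}U\mu_z$. Thus $U\epsilon_{i,z}=\tau_zu_i$, where
$u_i=U\epsilon_{i,0}\in L^2(\R^d)$. The function
$$w(t)=\sum_{i=1}^c\sum_{z\in\Z^d}|u_i(t+z)|^2$$
is integrable over $Q$, with integral $\sum_i\|u_i\|^2$. Suppose now that $f$ is
supported in a compact set $K$, so that $f_j$ is supported in $A^jK$. By
(\ref{coeff}) and the Cauchy--Schwarz inequality,
$$\|P_jf\|^2=\|U^*f_j\|^2=\sum_{i,z}|\langle f_j\mid\tau_zu_i\rangle|^2
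\le\|f\|^2\int_{A^jK}w(t)\,dt.$$
As $j\to-\infty$, the sets $A^jK$ eventually lie in $Q$ and their measure tends to
$0$. So the last integral tends to $0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 3.4]{BJMP}}]\label{main}
Let $(H,G)$ be a generalized filter system, with $H$ low-pass and Lipschitz near
$0$. Let $(\widehat{\phi_1},\dots,\widehat{\phi_c})^t$ be the first column of
$\prod_{q=1}^\infty N^{-1/2}H(B^{-q}x)$, and let
$$\widehat{\psi_k}(x)=\frac1{\sqrt N}\sum_{j=1}^c
g_{k,j}(B^{-1}x)\,\widehat{\phi_j}(B^{-1}x),\qquad 1\le k\le\widetilde c.$$
Then the $\phi_i$ and $\psi_k$ belong to $L^2(\R^d)$, and $\{\psi_k\}$ is a
Parseval frame wavelet. If $V_0$ is the closed linear span of the $\tau_z\phi_i$,
then the spaces $V_j=\delta^j(V_0)$ form a generalized multiresolution analysis.
\end{theorem}

\begin{proof}
The functions exist and lie in $L^2(\R^d)$ by Proposition \ref{product} and Lemma
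\ref{contraction}. Fix $f\in L^2(\R^d)$ and put
$\sigma_j=\|R^*\delta^{-j}f\|^2$. Since $R$ is a contraction and $R^*=R^*P_0$,
$$0\le\sigma_j\le\|P_jf\|^2\le\|f\|^2.$$
By Lemma \ref{limits}, therefore, both $\sigma_j$ and $\|P_jf\|^2$ tend to
$\|f\|^2$ as $j\to+\infty$, and both tend to $0$ as $j\to-\infty$.

The limits of $\|P_jf\|$ show that $\bigcup V_j$ is dense and that
$\bigcap V_j=\{0\}$. The relation $R=\delta RS_H$ gives $V_0\subseteq V_1$, and
$V_0$ is translation invariant by definition. So $\{V_j\}$ is a GMRA.

By (\ref{intertwine}), the operators $S_H^*$ and $S_G^*$ carry
$R^*\delta^{-j-1}f$ to $R^*\delta^{-j}f$ and $\widetilde R^*\delta^{-j}f$,
respectively. Hence (\ref{cuntz}) and (\ref{coeff}) give
\begin{equation}\label{telescope}
\sigma_{j+1}-\sigma_j=\|\widetilde R^*\delta^{-j}f\|^2
=\sum_{k,z}|\langle f\mid\delta^j\tau_z\psi_k\rangle|^2.
\end{equation}
Summing over $j\in\Z$ yields the Parseval identity.
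\end{proof}

Just after their theorem, the authors of \cite{BJMP} ask whether the wavelet is
\textit{associated with} $\{V_j\}$ in the sense of the following corollary. The
answer comes from a telescoping identity that is familiar from the extension
principle, so we record it without a claim of novelty.

\begin{corollary}
For every $j\in\Z$, the space $V_j$ is the closed linear span of the functions
$\delta^n\tau_z\psi_k$ with $n<j$, $z\in\Z^d$ and $1\le k\le\widetilde c$.
\end{corollary}

\begin{proof}
Summing (\ref{telescope}) over the levels below $j$ gives
$$\|R^*\delta^{-j}f\|^2
=\sum_{n<j}\sum_{k,z}|\langle f\mid\delta^n\tau_z\psi_k\rangle|^2.$$
The left side vanishes exactly when $f\perp V_j$. So the two spaces have the same
orthogonal complement.
\end{proof}

We close with the standard example of non-orthogonality, which shows why the
second limit in Lemma \ref{limits} is taken for $U$ rather than for $R$.

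\begin{example}
Take $d=1$, $A=2$, $m=\widetilde m=1$, and
$$h(x)=\frac{1+e^{-6\pi ix}}{\sqrt2},\qquad g(x)=\frac{1-e^{-6\pi ix}}{\sqrt2}.$$
Then $\phi=\frac13\chi_{[0,3)}$, so $\Phi=p\,\widehat{\chi_{[0,1)}}$ with
$p(x)=\frac13(1+e^{-2\pi ix}+e^{-4\pi ix})$. The translates of $\chi_{[0,1)}$ are
orthonormal, so $|R|$ is multiplication by $|p|$, and $V_0$ is the Haar space.
Since $p(\pm\frac13)=0$, there is no constant $C$ such that
$\|P_0f\|\le C\|R^*f\|$ for all $f$. Thus the decay of $\sigma_j$ at $-\infty$
does not by itself control the projections $P_j$. The operator $U$ replaces $p$
by $p/|p|$, and the one estimate for $U$ gives both the frame identity and the
trivial intersection.
\end{example}

\begin{remark}
The low-pass and Lipschitz conditions enter only through (\ref{Phi}). Let $\Phi$
be any measurable solution of the refinement equation with $|\Phi|\le1$. By the
norm bound in Proposition \ref{unitary}, $|\Phi(B^{-n}x)|^2$ increases to a limit
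$\theta(x)$, and the same proof gives
$$\sum_{j,k,z}|\langle f\mid\delta^j\tau_z\psi_k\rangle|^2
=\int_{\R^d}|\widehat f(x)|^2\,\theta(x)\,dx.$$
So for such $\Phi$, the limit condition in (\ref{Phi}) is necessary as well as
sufficient for $\{\psi_k\}$ to be a Parseval frame wavelet; compare \cite{RS,BR}.
\end{remark}

\end{document}
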